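# A direct proof of the Greilhuber–Lamel regularity theorems for CR maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greilhuber and Lamel proved two theorems on the smoothness of CR maps into pseudoconvex hypersurfaces of constant Levi rank. They deduced both from the formal foliation theorem of Lamel and Mir. We give a short direct proof of both, with the same hypotheses and the same initial regularity. It uses no formal complex submanifolds, no almost holomorphic implicit function theorem, and no edge-of-the-wedge theorem or microlocal analysis. The reflection principle that we need is derived from Tumanov's extension theorem using Taylor's formula, Stokes' formula and the Poisson kernel.

## 1. Introduction

### 1.1 The theorems

Smooth means $C^\infty$, and all manifolds are smooth. CR maps are at least $C^1$. CR functions may be merely continuous, and then satisfy the CR equations in the sense of distributions. A CR submanifold $M\subset\mathbb C^N$ is *minimal* if it contains no nonempty submanifold $S$ of smaller dimension with $T^c_qM\subset T_qS$ for all $q\in S$.

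Let $M'\subset\mathbb C^{N'}$ be a real hypersurface with local defining function $\rho$. We regard its tangent vectors as elements of $\mathbb C^{N'}$. Its Levi form is
$$
\mathcal L_w(\xi,\xi')=\sum_{\alpha,\beta}\rho_{w_\alpha\bar w_\beta}(w)\,\xi_\alpha\overline{\xi'_\beta}
\qquad\text{on}\quad T^c_wM'=\{\xi:\rho_w(w)\cdot\xi=0\}.
$$
Throughout, $M'$ is *uniformly pseudoconvex*: $\mathcal L$ is positive semidefinite and has constant rank. Its null spaces are then the tangent spaces $T_w\eta$ of a foliation $\eta$ by complex manifolds, the *Levi foliation* [Fr]. Let $K$ be the complex dimension of the leaves.

For $\xi\in T_w\eta$, choose a smooth section $Y$ of $T\eta$ with $Y(w)=\xi$, and put
$$
\mathcal K_w(\xi)=\{\bar\Lambda\in T^{0,1}_wM':\ \bar\Lambda Y\in T_w\eta\},
\qquad
\nu_w=\max_{\xi\ne0}\ \dim_{\mathbb C}\mathcal K_w(\xi)-K .
$$
Here $Y$ is differentiated componentwise, and the choice of $Y$ is irrelevant (see §2). If $K=0$, put $\nu_w=0$.

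The two main theorems of Greilhuber and Lamel [GL, Theorems 1 and 2] are the following.

**Theorem A.** *Suppose that $\nu\equiv0$ on $M'$. Let $M$ be a connected minimal CR submanifold and $h:M\to M'$ a CR map of class $C^{N'-1}$. Then $h$ is smooth on a dense open subset of $M$, or $h(M)$ lies in a single leaf of $\eta$.*

**Theorem B.** *Let $M\subset\mathbb C^N$ be a pseudoconvex hypersurface with at least $n_+$ positive Levi eigenvalues. Let $h:M\to M'$ be a CR map of class $C^{N'-n_+}\cap C^2$ that is CR transversal, that is, $dh(T_qM)\not\subset T^c_{h(q)}M'$ for all $q$. If $\nu_{h(p)}<n_+$, then $h$ is smooth on a dense open subset of a neighbourhood of $p$.*

We obtain both from one statement. For a CR map $h:M\to M'$, let $\ell(q)$ be the rank of the Hermitian form $L\mapsto\mathcal L_{h(q)}(Lh,Lh)$ on $T^{1,0}_qM$.

**Theorem C.** *Let $M$ be a minimal CR submanifold, let $n\ge1$, and let $h:M\to M'$ be a CR map of class $C^{N'-n}$. Then*
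$$
\Omega=\{q\in M:\ \nu_{h(q)}<n\le\ell(q)\}
$$
*is open, and $h$ is smooth on a dense open subset of $\Omega$.*

The applications in [GL] to proper holomorphic maps and classical symmetric domains follow from Theorem B as in that paper, and are not repeated here.

### 1.2 Previous work

For strictly pseudoconvex targets, regularity on a dense open set is due to Forstnerič [Fo] and Huang [Hu] in the real-analytic category, and to Berhanu and Xiao [BX] in the smooth category. Levi-degenerate targets were studied by Kossovskiy, Lamel and Xiao [KLX] and by Lamel and Mir [LM].

The only previous proof of Theorems A and B that I know is the one in [GL]. It has three layers.

1. The smooth reflection principle developed in [La], [BX] and [LM]. Its proof extends the defining equations almost holomorphically and solves them with Lamel's almost holomorphic implicit function theorem. It then estimates all derivatives of the solution in a wedge and applies a smooth edge-of-the-wedge theorem or its microlocal equivalent.
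2. The formal foliation theorem [LM, Theorem 2.2]. From a nowhere smooth map it constructs a CR family of formal complex submanifolds tangent to the image to infinite order.
3. The geometric argument of [GL], which shows that such a family contradicts the hypothesis on $\nu$.

### 1.3 What is new

The main new ingredient is the proof of the reflection principle, Lemma 2 below, whose statement is essentially known from [La], [BX] and [LM]. We never solve the equations exactly. We restrict them to a real line and solve them to finite order at one point, by a finite polynomial iteration. A single integral against the Poisson kernel then bounds a derivative of $h$ of any prescribed order. This replaces the first layer.

The second layer is not needed. One nowhere vanishing CR field of Levi-null vectors already contradicts the hypothesis on $\nu$, and a dimension count produces such a field (Lemma 3). That count uses known ideas. Stabilizing ranks to obtain CR solutions, and conjugating to obtain new equations, goes back to [Fo], [Hu] and [BX]. Filtering all such equations by their regularity is the method of [LM]. Our point is that one can stop there, without constructing formal submanifolds or proving tangency to infinite order.

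Finally, the rank $\ell$ lets us treat Theorems A and B together, without slicing the source.

### 1.4 Results used without proof

Besides the Levi foliation, which is part of the statements, we use two classical facts about CR functions. The earlier proof also relies on both.

**(T) Tumanov's theorem** ([Tu]; see also [BER, Chapters VII and VIII]). *Let $M\subset\mathbb C^N$ be generic and minimal, of codimension $d\ge1$, with an $\mathbb R^d$-valued defining function $\sigma$ near $p\in M$. For every neighbourhood $U$ of $p$ in $M$, there are a neighbourhood $O$ of $p$ in $\mathbb C^N$, with $M\cap O\subset U$, and a nonempty open convex cone $\Gamma\subset\mathbb R^d$ with the following property. Every continuous CR function on $U$ extends from $M\cap O$ to a continuous function on $W\cup(M\cap O)$ that is holomorphic in the wedge $W=\{z\in O:\sigma(z)\in\Gamma\}$.*

**(U) Unique continuation** (see [BCH, Chapter III]). *A continuous CR function on a connected minimal CR submanifold that vanishes on a nonempty open set vanishes identically.*

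## 2. Preliminaries

**The source.** In local arguments we may assume that $M$ is generic, that is, $T_pM+iT_pM=\mathbb C^N$. Indeed, a complex linear projection onto $T_pM+iT_pM$ restricts near $p$ to a CR diffeomorphism of $M$ onto a generic submanifold of that space.

**The invariant $\nu$.** Let $Y_1,\dots,Y_K$ be a smooth local frame of $T\eta$, and let $\xi=\sum c_aY_a(w)$. By the product rule, $\mathcal K_w(\xi)$ is the kernel of the map
$$
\bar\Lambda\longmapsto\sum_a c_a\,\bar\Lambda Y_a \pmod{T_w\eta}. \tag{1}
$$
So it does not depend on the choice of $Y$. The map (1) depends continuously on $(w,\xi)$, and $\xi$ may be restricted to the compact unit sphere. Hence $\nu$ is upper semicontinuous.

Along a leaf, $T\eta$ has a holomorphic frame, given by the partial derivatives of a holomorphic parametrization. Therefore
$$
T^{0,1}_w\eta\subset\mathcal K_w(\xi), \tag{2}
$$
and in particular $\nu\ge0$.

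**Relations.** Let $h:M\to\mathbb C^{N'}$ be a CR map and let $r\ge0$. A *$C^r$ relation* at $p\in M$ is a finite sum
$$
\Phi(q,w)=\sum_j a_j(q,w)\,\overline{g_j(q)}
\qquad\text{with}\quad \Phi(q,h(q))=0\ \text{ for $q$ near $p$.}
$$
Here the $a_j$ are smooth functions near $(p,h(p))$ in $M\times\mathbb C^{N'}$, not necessarily holomorphic in $w$. The $g_j$ are CR functions of class $C^r$ near $p$. The *gradient* of $\Phi$ is the row vector
$$
\nabla\Phi(q)=(\Phi_{w_1},\dots,\Phi_{w_{N'}})(q,h(q)).
$$

**Lemma 1.** *Let $r\ge1$ and $h\in C^r$. For every $C^r$ relation $\Phi$ and every smooth $(0,1)$ vector field $\bar L$ on $M$, there is a $C^{r-1}$ relation $\Phi'$ with $\nabla\Phi'=\bar L\,\nabla\Phi$.*

*Proof.* Since $M$ is generic, $dz_1,\dots,dz_N$ form a frame of the annihilator of $T^{0,1}M$. So a CR function $g\in C^r$ satisfies $dg=\sum g^l\,dz_l$ with $g^l\in C^{r-1}$. Contract the distributional identity $0=d(dg)=\sum dg^l\wedge dz_l$ with a $(0,1)$ field. This shows that each $g^l$ is CR. Thus $Lg=\sum (Lz_l)\,g^l$ is a combination of $C^{r-1}$ CR functions with smooth coefficients.

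Put
$$
D=\bar L+\sum_\alpha\overline{Lh_\alpha(q)}\,\frac{\partial}{\partial\bar w_\alpha},
\qquad \Phi'=D\Phi,
$$
where $\bar L$ acts on $q$. By the previous paragraph, applied to the $g_j$ and the $h_\alpha$, the function $\Phi'$ has the required form. (The product of a $C^1$ CR function and a continuous CR function is CR.)

Since $\bar Lh=0$, the chain rule gives $(D\Psi)(q,h(q))=\bar L[\Psi(q,h(q))]$ for every $C^1$ function $\Psi$. Also $D$ commutes with $\partial/\partial w_\alpha$. Taking $\Psi=\Phi$ and $\Psi=\Phi_{w_\alpha}$ finishes the proof. ∎

## 3. The reflection principle

**Lemma 2.** *Let $M$ be minimal and let $h:M\to\mathbb C^{N'}$ be a CR map of class $C^1$. Suppose that there are $N'$ relations of class $C^0$ at $p$ whose gradients at $p$ are linearly independent. Then $h$ is smooth near $p$.*

*Proof.* If $M$ is open in $\mathbb C^N$, then $h$ is holomorphic. So let $M$ be generic of codimension $d\ge1$. Write the relations as one sum $\sum a_j\overline{g_j}$ with $\mathbb C^{N'}$-valued coefficients $a_j$.

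By (T), $h$ and the $g_j$ have extensions $H$ and $G_j$ to a wedge $W$. The square matrix
$$
J(q,z)=\sum_j\overline{\partial_wa_j(q,h(q))}\;G_j(z)
$$
is continuous, and it is invertible at $(p,p)$ by hypothesis. Shrink $O$ so that $H$, the $G_j$ and $J^{-1}$ are bounded for $q\in M\cap O$ and $z\in W\cup(M\cap O)$.

Let $x\mapsto Z(x)\in M\cap O$ be a local parametrization with $Z(0)=p$. We regard functions on $M$ as functions of $x\in\mathbb R^{\dim M}$. Since $M$ is generic, the linear map $v\mapsto d\sigma_p(i\,\partial_vZ(0))$ is onto $\mathbb R^d$. Hence there are a small closed ball $B$ about $0$ and a nonempty open set $E\subset\mathbb R^{\dim M}$ such that
$$
d\sigma_{Z(x)}\big(i\,\partial_vZ(x)\big)\in\Gamma\qquad(x\in B,\ v\in E). \tag{3}
$$

Fix $v\in E$ and $k\ge2$. We shall show that the distribution $\partial_v^{k-1}h$ is a bounded function in the interior of $B$. All estimates below are uniform in $x\in B$; the constants may depend on $v$ and $k$.

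**Step 1: an algebra of functions on a half-disc.** Write $\zeta=t+is$, and let $\delta>0$ be small. Let $\mathcal A$ be the set of bounded functions $u(x,\zeta)$, defined for $x\in B$, $|\zeta|<\delta$, $s\ge0$, that are continuous in $\zeta$, are $C^1$ in $\zeta$ for $s>0$, and satisfy
$$
\partial u/\partial\bar\zeta=O(s^k).
$$
This is an algebra. It contains $\zeta$ and all bounded functions of $x$.

We push the curve $t\mapsto Z(x+tv)$ into the wedge by the usual formula for an almost holomorphic extension (compare [NWY]):
$$
\gamma(x,\zeta)=\sum_{l=0}^{k+1}\frac{(is)^l}{l!}\,\partial_v^lZ(x+tv).
$$
Then
$$
\gamma(x,t)=Z(x+tv),\qquad
\frac{\partial\gamma}{\partial\bar\zeta}=O(s^{k+1}),\qquad
\sigma(\gamma)=s\,d\sigma_{Z(x)}\big(i\,\partial_vZ(x)\big)+O(s|\zeta|).
$$
As $x$ ranges over $B$, the vectors (3) form a compact subset of $\Gamma$. So if $\delta$ and $c>0$ are small, the ball of radius $cs$ about $\gamma(x,\zeta)$ lies in $W$ whenever $s>0$.

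For a bounded holomorphic function $F$ on $W$, Cauchy's estimate now gives $|dF(\gamma)|\le Cs^{-1}\sup|F|$. Hence
$$
|\partial(F\circ\gamma)/\partial\bar\zeta|\le C's^k\sup|F|.
$$
It follows that the entries of
$$
G_j\circ\gamma,\qquad \Delta:=H\circ\gamma-h(x),\qquad J(x,\gamma)^{-1}
$$
all belong to $\mathcal A$.

**Step 2: on the real axis, $\bar\Delta$ agrees to order $k$ with an element of $\mathcal A^{N'}$.** The estimates in this step are for real $\zeta=t$. There $\Delta=h(x+tv)-h(x)=O(|t|)$, since $h\in C^1$. The conjugate of the given relation reads
$$
\sum_j\overline{a_j(x+tv,\,h(x)+\Delta)}\;G_j(\gamma(x,t))=0 .
$$
Replace each $\overline{a_j}$ by its Taylor polynomial of degree $k-1$ at $(x,h(x))$. The error is $O(|t|^k)$. The left side becomes a polynomial in $(t,\Delta,\bar\Delta)$ with coefficients in $\mathcal A^{N'}$, in which the coefficient of the linear term $\bar\Delta$ is the matrix $J(x,\gamma)$. Multiplying by its inverse, we obtain
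$$
\bar\Delta=b+Q(t,\Delta,\bar\Delta)+O(|t|^k). \tag{4}
$$
Here $b\in\mathcal A^{N'}$ collects the constant term and the linear terms in $t$ and $\Delta$. The polynomial $Q$ has coefficients in $\mathcal A^{N'}$ and only terms of degree at least two.

Define elements of $\mathcal A^{N'}$ by
$$
u_1=0,\qquad u_{l+1}=b+Q(\zeta,\Delta,u_l).
$$
We claim that $\bar\Delta-u_l=O(|t|^l)$ for $1\le l\le k$. This holds for $l=1$. Suppose it holds for some $l<k$. Then $t$, $\Delta$, $\bar\Delta$ and $u_l$ are all $O(|t|)$. Since $Q$ has bounded coefficients and no terms of degree less than two, (4) gives
$$
\bar\Delta-u_{l+1}=Q(t,\Delta,\bar\Delta)-Q(t,\Delta,u_l)+O(|t|^k)=O(|t|^{l+1}).
$$
This proves the claim.

Let $f$ be the real or imaginary part of a component of $h$. Since $\Delta\in\mathcal A^{N'}$ and $\bar\Delta=u_k+O(|t|^k)$, there is $u\in\mathcal A$ with
$$
f(x+tv)=u(x,t)+O(|t|^k). \tag{5}
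$$

**Step 3: the Poisson kernel.** Take a real function $\chi\in C_c^\infty(\{|\zeta|<\delta\})$ that equals $1$ near $0$, and let $\varepsilon>0$. Apply Stokes' formula on $\{s\ge s_0\}$ and let $s_0\downarrow0$. This gives
$$
\int_{\mathbb R}\frac{\chi(t)\,u(x,t)}{(t+i\varepsilon)^k}\,dt
=2i\iint_{s>0}\frac{\partial(\chi u)/\partial\bar\zeta}{(\zeta+i\varepsilon)^k}\,dt\,ds .
$$
The numerator on the right is $O(|\zeta|^k)$, and $|\zeta+i\varepsilon|\ge|\zeta|$. So the integral is bounded independently of $x$ and $\varepsilon$. By (5), the left side stays bounded when $u(x,t)$ is replaced by $f(x+tv)$.

Now take imaginary parts. The function $f$ is real, and
$$
\operatorname{Im}\frac1{(t+i\varepsilon)^k}=\frac{(-1)^k\pi}{(k-1)!}\,P_\varepsilon^{(k-1)}(t),
\qquad P_\varepsilon(t)=\frac{\varepsilon}{\pi(t^2+\varepsilon^2)} .
$$
Therefore
$$
\Big|\int\chi(t)\,f(x+tv)\,P_\varepsilon^{(k-1)}(t)\,dt\Big|\le C\qquad(x\in B,\ \varepsilon>0). \tag{6}
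$$

Let $\varphi$ be a test function supported in the interior of $B$. The function
$$
\psi(t)=\int\varphi(x)f(x+tv)\,dx=\int\varphi(x-tv)f(x)\,dx
$$
is smooth for $|t|<\delta$. Integrating (6) against $\varphi$, and then by parts in $t$, gives $|\int(\chi\psi)^{(k-1)}P_\varepsilon\,dt|\le C\|\varphi\|_{L^1}$. Letting $\varepsilon\to0$, we find
$$
|\langle\partial_v^{k-1}f,\varphi\rangle|=|\psi^{(k-1)}(0)|\le C\|\varphi\|_{L^1}.
$$
So $\partial_v^{k-1}f$ is bounded in the interior of $B$, as claimed.

The operators $\partial_v^{k-1}$ with $v\in E$ span all partial derivatives of order $k-1$, because a polynomial in $v$ that vanishes on $E$ is zero. The ball $B$ does not depend on $v$ or $k$. Hence every distributional derivative of $h$ is bounded in the interior of $B$, and $h$ is smooth there. ∎

## 4. Proof of Theorem C

**Lemma 3.** *Let $M$ be minimal, and let $h:M\to M'$ be a CR map of class $C^{N'-n}$ with $\ell\ge n$ everywhere. Suppose that $h$ is not smooth on any nonempty open set. Then on some nonempty open set $U\subset M$ there is a $C^1$ CR map $X:U\to\mathbb C^{N'}$ with*
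$$
0\ne X(q)\in T_{h(q)}\eta\qquad(q\in U).
$$

*Proof.* Put $m=N'-n$. Then $m\ge1$, since $\ell\le N'-1$. For $0\le r\le m-1$, let
$$
V^r(q)=\{\xi\in\mathbb C^{N'}:\ \nabla\Phi(q)\cdot\xi=0\ \text{ for all $C^r$ relations $\Phi$ at $q$}\}.
$$
Then $V^0\subset V^1\subset\dots\subset V^{m-1}$. A relation at $q$ is also a relation at nearby points, so each $\dim V^r$ is upper semicontinuous. We work near a point $p$ where $\sum_r\dim V^r$ is least. Near $p$, all these dimensions are constant.

*The chain repeats.* Lemma 2 gives $V^0\ne0$. On the other hand, $\rho(w)$ is a relation of every class. By Lemma 1, the vectors $\bar L(\rho_w\circ h)$ are gradients of $C^{m-1}$ relations. So every $\xi\in V^{m-1}(q)$ satisfies
$$
\xi\in T^c_{h(q)}M'\qquad\text{and}\qquad\mathcal L(\xi,Lh)=0\quad\text{for all }L\in T_q^{1,0}M .
$$
Hence $\dim V^{m-1}\le N'-1-\ell\le m-1$. We thus have $m$ nested spaces with dimensions in $\{1,\dots,m-1\}$. It follows that
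$$
V^{r-1}=V^r=:V\qquad\text{for some }r\text{ with }1\le r\le m-1 .
$$

*The bundle $V$ has a CR section.* Let $e=\dim V\ge1$. Choose $C^r$ relations $\Phi_1,\dots,\Phi_{N'-e}$ with independent gradients at $p$. Near $p$, the common kernel of their gradients is $V$. After permuting coordinates, we may assume that the last $N'-e$ columns of their gradient matrix are independent. A vector in $V(q)$ is then determined by its first $e$ coordinates, and these can be prescribed freely.

Let $X(q)\in V(q)$ be the vector whose first $e$ coordinates are $(1,0,\dots,0)$. By Cramer's rule, $X$ is $C^r$. For every $(0,1)$ field $\bar L$, Lemma 1 gives
$$
0=\bar L(\nabla\Phi_j\cdot X)=\nabla\Phi_j'\cdot X+\nabla\Phi_j\cdot\bar LX .
$$
The first term on the right vanishes because $X\in V^{r-1}$. So $\bar LX\in V$. The first $e$ coordinates of $\bar LX$ are zero, and hence $\bar LX=0$.

*The section is Levi-null.* We have $\rho_w(h)\cdot X=0$, and $X$ is CR of class $C^r$. Conjugating, we see that
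$$
\Psi(q,w)=\sum_\beta\rho_{\bar w_\beta}(w)\,\overline{X_\beta(q)}
$$
is itself a $C^r$ relation. Since $X\in V^r$, we get
$$
0=\nabla\Psi\cdot X=\mathcal L(X,X).
$$
As $\mathcal L$ is semidefinite, $X(q)$ lies in its null space $T_{h(q)}\eta$. ∎

*Proof of Theorem C.* The set $\Omega$ is open because $\nu$ is upper semicontinuous and $\ell$ is lower semicontinuous. Suppose that the conclusion fails. Then $h$ is nowhere smooth on some nonempty open subset of $\Omega$, and Lemma 3 gives a CR map $X$ on a smaller open set.

Write $X=\sum c_a\,(Y_a\circ h)$, where $Y_1,\dots,Y_K$ is a smooth frame of $T\eta$ and the $c_a$ are $C^1$. For $\bar L\in T^{0,1}_qM$ we have
$$
0=\bar LX\equiv\sum_a c_a(q)\,(h_*\bar L)Y_a\pmod{T_{h(q)}\eta}.
$$
By (1) and (2), the space $\mathcal K_{h(q)}(X(q))$ therefore contains
$$
h_*T_q^{0,1}M+T^{0,1}_{h(q)}\eta .
$$
This sum has dimension $K+\ell(q)$, because $\mathcal L$ is positive definite on $T^cM'/T\eta$. Hence $\nu_{h(q)}\ge\ell(q)$, which contradicts $q\in\Omega$. ∎

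## 5. Proofs of Theorems A and B

*Proof of Theorem B.* Let $\theta=i\partial\sigma|_M$ and $\theta'=i\partial\rho|_{M'}$, where $\sigma$ is a local defining function of $M$. These are real 1-forms with kernels $T^cM$ and $T^cM'$. Since $h$ is CR and $C^2$, we have $h^*\theta'=\lambda\theta$ with $\lambda\in C^1$. Transversality says that $\lambda$ has no zeros.

Evaluate the identity $h^*d\theta'=d\lambda\wedge\theta+\lambda\,d\theta$ on $(L,\bar L)$, where $L\in T^{1,0}M$. It shows that $\mathcal L(Lh,Lh)$ is $\lambda$ times the Levi form of $M$. Hence $\ell\ge n_+$.

Since $n_+>\nu_{h(p)}\ge0$, the Levi form of $M$ vanishes nowhere. So $M$ contains no complex hypersurface, and is therefore minimal. Theorem C with $n=n_+$ now applies, and $p\in\Omega$. ∎

*Proof of Theorem A.* By Theorem C with $n=1$, the map $h$ is smooth on a dense open subset of $\{\ell\ge1\}$. We may therefore assume that the interior $S$ of $\{\ell=0\}$ is nonempty. We show that $h(M)$ then lies in one leaf.

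First, a real-valued $C^1$ CR function $f$ on an open subset of $M$ is locally constant. Indeed, $f$ is smooth by Lemma 2, applied to the map $f$ and the relation $w-\overline{f(q)}$. Near a point where $df\ne0$, a level set of $f$ would contradict minimality.

Now let $p\in\overline S$. Split the coordinates as $w=(w',w'')\in\mathbb C^K\times\mathbb C^{N'-K}$ so that $w'$ is injective on $T_{h(p)}\eta$. Write $h=(h',h'')$ accordingly. Let $y$ be a real submersion, defined on $M'$ near $h(p)$, whose level sets are the local leaves. Then $(w',y)$ is a chart of $M'$, which we shrink so that its image is a product of two balls. Each local leaf $\{y=c\}$ is the graph $w''=\phi_c(w')$ of a holomorphic map on the first ball.

Let $U$ be a connected open neighbourhood of $p$ that $h$ maps into this chart. On $U\cap S$ we have $dh(T^cM)\subset T\eta$. So the components of $y\circ h$ are real CR functions there, and $y\circ h$ equals a constant $c$ on some nonempty open subset of $U$. The CR map $h''-\phi_c(h')$ is defined on $U$ and vanishes on that subset. By (U), it vanishes on all of $U$. Thus $h(U)$ lies in one leaf.

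In particular, $\ell=0$ on $U$, so $p\in S$. Hence $S$ is open and closed, and $S=M$. We have then shown that every point of $M$ has a neighbourhood that is mapped into one leaf. Since $M$ is connected, $h(M)$ lies in a single leaf. ∎
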